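\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\K}{\mathbb{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\tr}{\operatorname{tr}}

\title{\bf The Ring of Conformal Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Borovik, de Korte, Meurrens and Pavlov proved that the building blocks of spinning conformal correlators generate a field of rational invariants. We describe the underlying ring of polynomial invariants by generators and relations, for $n\ge3$ points in any dimension $d\ge3$. A finite generating set is indexed by an explicit class of Eulerian graphs, and it is minimal exactly when $d\ge 2n-5$. Our main result is that the ring is generated in degrees at most $\min\{2n-3,\,n+d+1,\,\nu(d+2)\}$, where $\nu(m)=\Theta(m^2)$ is the Nagata--Higman index of skew-symmetric $m\times m$ matrices. This bound is attained when $d\ge n+90\sqrt n$ and when $n>(d+2)^2$. It is always optimal up to $O(\sqrt n)$, so it is asymptotically sharp uniformly in $d$. By localising, we obtain all relations among the building blocks and recover the theorem on rational invariants.
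\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In the embedding space formalism, a correlator of $n$ spinning operators in $d$ dimensions is a function of positions $P_i$ and polarisations $Z_i$, which are null vectors in dimension $m=d+2$. Conformal symmetry makes this function invariant under the Lorentz group and under the group $G$ of shifts $Z_i\mapsto Z_i+\alpha_iP_i$. Costa, Penedones, Poland and Rychkov \cite{CPPR} write such functions using the \emph{building blocks}
\begin{equation}\label{eq:blocks}
\begin{gathered}
P_{ij}=P_i\cdot P_j,\qquad
H_{ij}=-2\big[(Z_i\cdot Z_j)P_{ij}-(Z_i\cdot P_j)(Z_j\cdot P_i)\big],\\
V_{i,jk}=\frac{(Z_i\cdot P_j)P_{ik}-(Z_i\cdot P_k)P_{ij}}{P_{jk}}.
\end{gathered}
\end{equation}
Borovik, de Korte, Meurrens and Pavlov \cite[Theorem 4.10]{BKMP} proved that $P_{ij}$, $H_{ij}$ and $\cV_{ij}=V_{i,i+1\,j}$ generate the \emph{field} of rational invariants.

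\medskip

A statement about fields gives no control over denominators. The structures that have no poles form a finer object, the \emph{ring} $\cR^G$ of polynomial invariants. This ring is not determined in \cite{BKMP}, where Remark 4.5 leaves open whether it is finitely generated. It is the subject of the present paper.

\medskip

The natural candidates for generators are chains and traces of the tensors $C_i=P_i\wedge Z_i$, as was already asserted in \cite{CPPR}. Theorem~\ref{thm:presentation} proves this and lists the relations. Theorem~\ref{thm:local} shows that inverting the $P_{ij}$ is enough to make every invariant a polynomial in the building blocks, and identifies their ideal of relations with an ideal of minors. Theorem 4.10 of \cite{BKMP} follows. For three points, polynomiality was shown in \cite[Appendix D]{CKK}. Relations among the building blocks were investigated in \cite{MSS}, and independent structures over the cross-ratios were counted in \cite{KSD}.

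\medskip

The harder question is which chains and traces are needed. If the Gram constraints are ignored, it reduces to the description of semi-invariants of quivers of dimension $(2,\dots,2)$ by Lopatin \cite{Lopatin}. In Theorem~\ref{thm:minimal} we derive the answer in a form adapted to our problem, and find exactly when the Gram constraints make it redundant.

\medskip

Our main result, Theorem~\ref{thm:main}, takes the Gram constraints into account in every dimension. Let $\beta(n,m)$ be the largest degree, in the scalar products, of a minimal generator of $\cR^G$. We prove that
\begin{equation}\label{eq:intro}
0\;\le\;\min\{2n-3,\ n+m-1,\ \nu(m)\}-\beta(n,m)\;\le\;90\sqrt n ,
\end{equation}
and that the difference is zero at both ends of the range of $m$. The number $\nu(m)$ is a constant of classical invariant theory lying between $m^2/8$ and $m^2$. We do not determine its exact value, which is the skew-symmetric analogue of an open problem of Kuzmin \cite{Kuzmin}.

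\medskip

\noindent\textbf{Outline.} Section~\ref{sec:setup} fixes notation and collects the classical input. Section~\ref{sec:chains} presents the invariant ring and its localisation. In Section~\ref{sec:minimal} we select generators by means of Eulerian graphs. Section~\ref{sec:fixed} contains the proof of \eqref{eq:intro}, and Section~\ref{sec:outlook} lists what remains open.

\section{Physical and algebraic setup}\label{sec:setup}

We first define the ring to be studied, and then recall two facts from invariant theory. Throughout, $\K$ is algebraically closed of characteristic zero, $n\ge3$ and $m=d+2\ge5$.

\subsection{The invariant ring}

We consider vectors $P_i,Z_i\in\K^m$, for $i\in[n]$, subject to
\begin{equation}\label{eq:null}
P_i\cdot P_i=P_i\cdot Z_i=Z_i\cdot Z_i=0.
\end{equation}
Let $E_i$ be the plane with the symbols $P_i,Z_i$ as a basis. The remaining scalar products, viewed as variables of degree one, generate the polynomial ring
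$S=\operatorname{Sym}\big(\bigoplus_{i<j}E_i\otimes E_j\big)$.
Let $\mathcal G$ be the $2n\times2n$ Gram matrix, with zero diagonal blocks, and let $I\subseteq S$ be the ideal of its minors of size $m+1$. By \cite[Theorem 2.5]{MSS} and its proof, $\cR=S/I$ is a domain, and it is the ring of $\mathrm O(m)$-invariant polynomial functions on the locus \eqref{eq:null}. The group $G=\mathbb G_a^n$ acts on $S$ and $\cR$ by $Z_i\mapsto Z_i+\alpha_iP_i$.

\medskip

A homogeneous element of $S^G$ or $\cR^G$ is \emph{decomposable} if it is a sum of products of at least two invariants of positive degree. Homogeneous elements of positive degree form a minimal generating set exactly when they form a basis modulo decomposables. Thus $\beta(n,m)$ is the largest degree of an indecomposable element of $\cR^G$. The \emph{multidegree} of an element records its degrees in all the $P_i$ and $Z_i$.

\subsection{Background from invariant theory}

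Although $G$ is not reductive, it is a maximal unipotent subgroup of $L=\prod_i\mathrm{SL}(E_i)$, which acts on $S$ and preserves $I$. Exact sequences of rational $L$-modules split, so they remain exact after taking $G$-invariants. In particular,
\begin{equation}\label{eq:quotient}
\cR^G=S^G/I^G .
\end{equation}
The same observation gives finite generation of $\cR^G$, by a theorem of Had\v ziev and Grosshans~\cite{Grosshans}. We will not need that theorem.

\medskip

Call a product $X_1\cdots X_k$ of generic matrices \emph{reducible} if it is a linear combination of shorter words in the $X_i$, each multiplied by a nonempty product of traces of nonempty words. Let $\nu(m)$ be the least $k$ for which the product of $k$ generic skew-symmetric $m\times m$ matrices is reducible.

\begin{lemma}\label{lem:nu}
We have $\binom{\lfloor m/2\rfloor+1}{2}\le\nu(m)\le m^2$.
\end{lemma}

\begin{proof}
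For unrestricted $r\times r$ matrices, the corresponding number is the Nagata--Higman index $N(r)$ \cite{Procesi,Razmyslov}. It satisfies $\binom{r+1}2\le N(r)\le r^2$ by \cite{Kuzmin,Razmyslov}; see also \cite[Section 2]{Drensky}. Clearly $\nu(m)\le N(m)$. In a suitable basis, $\mathfrak{so}_m$ contains the matrices $\operatorname{diag}(X,-X^\top)$ with $X$ arbitrary of size $\lfloor m/2\rfloor$, bordered by zeros if $m$ is odd. Substituting these in a reduction and reading off the first block gives $N(\lfloor m/2\rfloor)\le\nu(m)$.
\end{proof}

\section{Chains and traces as fundamental invariants}\label{sec:chains}

In this section we describe $\cR^G$ by diagrams and compare the result with the building blocks. In orthonormal coordinates, put $C_i=P_iZ_i^\top-Z_iP_i^\top$. The \emph{chains} and \emph{traces}
\[
P_aC_{i_1}\cdots C_{i_{k-1}}P_b\qquad\text{and}\qquad \tr(C_{i_1}\cdots C_{i_k})
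\]
expand into polynomials of degree $k$ in the scalar products, and so define elements of $S^G$. Indices may repeat, and we omit the transpose on $P_a$. For instance, $H_{ij}=\tr(C_iC_j)$ and $P_{jk}V_{i,jk}=P_kC_iP_j$.

\subsection{Generators and relations}

Fix a multidegree, say $r_i$ in $P_i$ and $s_i$ in $Z_i$. Attach to the vertex $i$ a set $\mathsf H_i$ of $r_i+s_i$ \emph{half-edges}. A \emph{relabelling} is a permutation of the half-edges that preserves each $\mathsf H_i$. Let $T_i\subseteq E_i^{\otimes\mathsf H_i}$ be the space of $G$-invariant tensors of bidegree $(r_i,s_i)$, and let $T=\bigotimes_iT_i$.

\medskip

A \emph{transition system} is a choice of $s_i$ disjoint pairs in each $\mathsf H_i$. The unpaired half-edges are its \emph{ends}. Placing $P_i\otimes Z_i-Z_i\otimes P_i$ on each pair and $P_i$ on each end gives an element of $T$, defined up to sign. The space $T_i$ consists of highest weight vectors, so these elements span $T$ by the first fundamental theorem for $\mathrm{SL}_2$ \cite{Weyl}.

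\medskip

A perfect matching $\mu$ of the half-edges defines a multigraph. For $t\in T$, let $[\mu,t]\in S^G$ be obtained from $t$ by taking scalar products along the edges of $\mu$. A transition system $t$ divides the edges into walks, and $[\mu,t]$ is, up to sign, the product of the corresponding chains and traces. If a set $A$ contains at most one half-edge of each edge of $\mu$, we put
\begin{equation}\label{eq:gram}
D(\mu,A,t)=\sum_{\sigma\in\mathfrak S(A)}\operatorname{sgn}(\sigma)\,[\sigma\mu,t].
\end{equation}
The sum runs over all ways of matching $A$ with $\mu(A)$, the other edges being kept.

\begin{theorem}\label{thm:presentation}
The ring $\cR^G$ is generated by chains and traces. In each multidegree it is spanned by the $[\mu,t]$, and all linear relations among these follow from:
\begin{enumerate}
\item[(1)] linearity in $t\in T$, and $[g\mu,gt]=[\mu,t]$ for relabellings $g$;
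\item[(2)] $[\mu,t]=0$ if $\mu$ has a loop;
\item[(3)] the \emph{Gram relations} $D(\mu,A,t)=0$ for $|A|=m+1$.
\end{enumerate}
Omitting (3) gives the same description of $S^G$.
\end{theorem}

\begin{proof}
The component of $S$ of degree $|\mathsf H_i|$ in each $E_i$ is the quotient by relabellings of the direct sum, over loopless $\mu$, of copies of $\bigotimes_iE_i^{\otimes\mathsf H_i}$. If $t$ is a tensor product of basis vectors, then \eqref{eq:gram} is a minor of $\mathcal G$ of size $|A|$ times a monomial. For $|A|=m+1$ such products span $I$. This presents the component of $\cR$ as the cokernel of a map of $L$-modules. Now take $G$-invariants of the given multidegree.
\end{proof}

The proof also shows that $D(\mu,A,t)\in I$ whenever $|A|>m$. The next observation will prevent cancellation in these relations.

\begin{lemma}\label{lem:flip}
Let $t$ be a transition system. Let $g$ be a product of transpositions, each exchanging two half-edges that are paired by $t$ and lie both in $A$ or both in $\mu(A)$. Then the term of \eqref{eq:gram} with matching $g\mu$, taken with its sign, equals $[\mu,t]$.
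\end{lemma}

\begin{proof}
Each transposition changes both the sign of $\sigma$ and the sign of $t$.
\end{proof}

\subsection{Recovering the building blocks}

Let $\mathcal B=\K[P_{ij}^{\pm1},H_{ij},\cV_{ij}]$, where the building blocks are formal variables. Here $\cV_{ij}$ is defined for $j\ne i,i+1$, with indices modulo $n$. Set $y_{i,i+1}=0$ and $y_{ij}=-P_{i+1,j}\cV_{ij}/P_{i,i+1}$. Let $\widehat{\mathcal G}$ be the matrix over $\mathcal B$ obtained from $\mathcal G$ by the substitutions
\[
P_i\cdot P_j\mapsto P_{ij},\qquad Z_i\cdot P_j\mapsto y_{ij},\qquad
Z_i\cdot Z_j\mapsto\frac{y_{ij}y_{ji}-\tfrac12H_{ij}}{P_{ij}}\qquad(i\ne j).
\]

\begin{theorem}\label{thm:local}
Let $\Pi=\prod_{i<j}P_{ij}$, and let $J\subseteq\mathcal B$ be generated by the minors of $\widehat{\mathcal G}$ of size $m+1$. Then $\cR^G[\Pi^{-1}]=\mathcal B/J$ and $\operatorname{Frac}(\cR)^G=\operatorname{Frac}(\mathcal B/J)$.
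\end{theorem}

\begin{proof}
Put $\zeta_i=(Z_i\cdot P_{i+1})/P_{i,i+1}$ and $\widehat Z_i=Z_i-\zeta_iP_i$. By \eqref{eq:blocks}, the Gram matrix of the vectors $P_i,\widehat Z_i$ is $\widehat{\mathcal G}$. Hence $S[\Pi^{-1}]$ is generated by the $P_{ij}^{\pm1}$, $H_{ij}$, $\cV_{ij}$ and $\zeta_i$. Not counting inverses, these are $2n(n-1)=\dim S$ elements, so they are algebraically independent. The matrices $\mathcal G$ and $\widehat{\mathcal G}$ are congruent by a unipotent matrix, and thus have the same ideals of minors. Therefore
\[
\cR[\Pi^{-1}]=(\mathcal B/J)[\zeta_1,\dots,\zeta_n].
\]
The group $G$ fixes $\mathcal B/J$ and acts by $\zeta_i\mapsto\zeta_i+\alpha_i$. Both claims follow.
\end{proof}

The second equality contains \cite[Theorem 4.10]{BKMP}. The first shows that an invariant with poles only along $P_{ij}=0$ is a polynomial in $H_{ij}$ and $\cV_{ij}$, with no other denominators.

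\section{Minimal generators}\label{sec:minimal}

We now reduce the chains and traces to a finite list. The \emph{graph} of $\tr(C_{i_1}\cdots C_{i_k})$ has the edges $i_1i_2,\dots,i_ki_1$. The graph of $P_aC_{i_1}\cdots C_{i_{k-1}}P_b$ has the edges $ai_1,\dots,i_{k-1}b$ and one additional \emph{virtual} edge $ba$, which may be a loop. Edges that are not virtual are \emph{ordinary}. We exclude ordinary loops, since they make the invariant vanish.

\medskip

Such a graph $\Gamma$ is \emph{Eulerian}: it is connected and all its valencies are even. We write $|\Gamma|$ for the number of vertices and $e(\Gamma)$ for the number of ordinary edges. For each $\Gamma$ we fix one chain or trace $f_\Gamma$ with this graph. Its degree is $e(\Gamma)$. Two distinct vertices are \emph{linked} if no cut consisting of two edges separates them. The virtual edge counts in both valencies and cuts.

\begin{definition}
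The graph $\Gamma$ is \emph{admissible} if the following hold.
\begin{enumerate}
\item[(A1)] Every vertex has valency at most $6$ and is linked to at most one other vertex. Linked vertices have valency $4$.
\item[(A2)] If two ordinary edges join $u$ and $v$, then $u$ and $v$ are not linked, and either both or neither of them have valency $2$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:minimal}
Let $\Gamma$ run over the admissible graphs with vertices in $[n]$.
\begin{enumerate}
\item[(1)] The $f_\Gamma$ minimally generate $S^G$. Modulo decomposables, a chain or trace equals $\pm f_\Gamma$ if its graph $\Gamma$ is admissible, and is zero otherwise.
\item[(2)] The $f_\Gamma$ generate $\cR^G$. They do so minimally if and only if $m\ge2n-3$.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (1) is in substance Lopatin's theorem \cite[Theorem 2.20]{Lopatin}, applied to the complete graph with one extra arrow. His criterion is phrased through decompositions into cycles. We give an independent proof, because Section~\ref{sec:fixed} relies on the description by cuts.
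\end{remark}

\begin{example}
Table~\ref{tab:four} lists the admissible graphs with at most four vertices. For $n\le4$ the inequality $m\ge2n-3$ always holds. Thus, in every dimension $d\ge3$, the three-point ring has $3\cdot2+7=13$ minimal generators, and the four-point ring has $6\cdot2+4\cdot7+57=97$.
\end{example}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|c||l|c|c|}
\hline
Generator & Degree & Labellings & Generator & Degree & Labellings\\
\hline
$P_1\cdot P_2$ & 1 & 1 & $P_1C_2C_3P_4$ & 3 & 12\\
$\tr(C_1C_2)$ & 2 & 1 & $\tr(C_1C_2C_3C_4)$ & 4 & 3\\
$P_1C_2P_3$ & 2 & 3 & $P_1C_2C_3C_4P_1$ & 4 & 12\\
$\tr(C_1C_2C_3)$ & 3 & 1 & $P_1C_2C_3C_4P_2$ & 4 & 12\\
$P_1C_2C_3P_1$ & 3 & 3 & $P_1C_2C_3C_4C_2P_1$ & 5 & 12\\
 & & & $P_1C_3C_2C_4C_1P_2$ & 5 & 6\\
\hline
\end{tabular}
\caption{Generators involving at most four points, with the number of graphs of each shape on a fixed vertex set.}\label{tab:four}
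\end{table}

\subsection{Cutting graphs into pieces}

Let $\Gamma$ be any Eulerian multigraph, with loops allowed and all edges treated alike. The space
\[
T(\Gamma)=\bigotimes_v\big(E_v^{\otimes\operatorname{val}(v)}\big)^{\mathrm{SL}(E_v)}
\]
is spanned by transition systems without ends. Such a system is a \emph{tour} if it arranges the edges into one closed walk, and is \emph{split} otherwise. Let $Q(\Gamma)$ be the quotient of $T(\Gamma)$ by the span of the split systems.

\medskip

Suppose that two edges form a cut. Remove them, and join the two loose half-edges on each side. This gives Eulerian graphs $\Gamma_1,\Gamma_2$ with $T(\Gamma)=T(\Gamma_1)\otimes T(\Gamma_2)$. A system is a tour of $\Gamma$ exactly when it is a tour of both, so
\begin{equation}\label{eq:product}
Q(\Gamma)=Q(\Gamma_1)\otimes Q(\Gamma_2).
\end{equation}
The number of edge-disjoint paths between two vertices on the same side does not change. Repeating the operation, we arrive at graphs without cuts of two edges, the \emph{pieces} of $\Gamma$. By Menger's theorem, two vertices lie in the same piece exactly when they are linked. Every edge of a piece stands for a \emph{strand} of $\Gamma$, which is either an edge or a connected subgraph attached to the rest by exactly two edges.

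\medskip

A \emph{bouquet} is a graph with one vertex. The \emph{dipole} has two vertices joined by four edges.

\begin{lemma}\label{lem:pieces}
Suppose that $\Gamma$ has no cut of two edges. Then $\dim Q(\Gamma)=1$ if $\Gamma$ is the dipole or a bouquet with at most three loops, and $Q(\Gamma)=0$ otherwise. Exchanging two edges of the dipole acts on $Q(\Gamma)$ by $-1$. Reversing a loop of a bouquet acts by $-1$ if there is one loop, and by $+1$ if there are two or three.
\end{lemma}

\begin{proof}
We regard $T(\Gamma)$ as the space of multilinear invariants of one tensor in $E_u\otimes E_v$ for each edge $uv$. The split systems span the decomposable invariants. We use that invariants of $\mathrm{SO}_r$ are generated by scalar products and determinants \cite{Weyl}.

\smallskip

A loop carries the representation $\Lambda^2E_v\oplus S^2E_v$, a scalar and a vector for $\mathrm{SO}_3$. For bouquets with one, two and three loops, $Q$ is therefore spanned by the scalar, the scalar product and the determinant, respectively. With more loops $Q=0$. Reversal acts by $-1$ on the scalar and by $+1$ on the vector.

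\smallskip

The edges of the dipole are four vectors for $\mathrm{SO}_4$, so $Q$ is spanned by their determinant. Now add a loop, which contributes a scalar and a self-dual two-form $M$. In a contraction containing $M$ and a Levi-Civita tensor, replace $M$ by its dual and expand the product of the two Levi-Civita tensors. Only contractions with the metric remain. With four vectors, each of these has at least two factors. Thus $Q=0$ for the dipole with a loop.

\smallskip

Next consider the triangle with all edges doubled. At each vertex let $\alpha,\beta$ be the two pairings that pass from one neighbour to the other. Choose signs so that $\gamma=\alpha-\beta$ is the third pairing. We may name them so that words in $\alpha,\beta$ with an even number of letters $\beta$ are split. Words with two letters $\gamma$ are split too. Expanding $\gamma\gamma\alpha$, $\gamma\alpha\gamma$ and $\alpha\gamma\gamma$ shows that any two of $\beta\alpha\alpha$, $\alpha\beta\alpha$, $\alpha\alpha\beta$ sum to zero in $Q$. Hence all three vanish. Expanding $\gamma\gamma\beta$ then shows that $\beta\beta\beta$ vanishes, and so $Q=0$.

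\smallskip

Finally, let $\Gamma$ have at least two vertices, and write a tour as the cyclic word of the vertices it visits. Deleting letters gives a tour of a smaller graph $\Gamma'$. Reinserting the deleted pairs defines a linear map $T(\Gamma')\to T(\Gamma)$ that preserves the number of closed walks. So our tour vanishes in $Q(\Gamma)$ if $Q(\Gamma')=0$.

\smallskip

Say that $u$ and $v$ \emph{cross} if $uvuv$ is a cyclic subword. Crossings connect all vertices. Otherwise their components would give a noncrossing partition of the positions in the word, one of whose classes is a proper arc, and the two edges bounding this arc would form a cut. If some vertex occurs at least three times, we therefore find a subword $uuvuv$, whose graph is the dipole with a loop. If all vertices occur twice and there are at least three of them, we find a subword $vuwvuw$ or $vuwvwu$, whose graph is the doubled triangle. The only remaining graph is the dipole.
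\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minimal}(1)]
The ring $S^G$ is graded by the multidegree together with the degrees in the spaces $E_i\otimes E_j$. By Theorem~\ref{thm:presentation}, a component is the quotient of $T$ by the exchanges of parallel edges of one loopless matching $\mu$. Its decomposable part is spanned by the transition systems with at least two walks. So we may assume that $\mu$ is connected and that there are zero or two ends. Then the component belongs to the graph $\Gamma$ of a trace or a chain.

\smallskip

In the first case $T=T(\Gamma)$. In the second, apply the linear form $P\mapsto0$, $Z\mapsto1$ to both virtual half-edges. This gives a surjection $T(\Gamma)\to T$, which turns their partners into ends. It is bijective if the virtual edge is not a loop. Otherwise its kernel is the $\Lambda^2$-part of that loop, which is spanned by split systems. In all cases, the component modulo decomposables is the quotient of $Q(\Gamma)$ by the exchanges of parallel ordinary edges.

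\smallskip

By \eqref{eq:product} and Lemma~\ref{lem:pieces}, the space $Q(\Gamma)$ is a line if (A1) holds, and is zero otherwise. Assume (A1). The tours of each piece are permuted transitively by exchanges of edges and reversals of loops. Hence all tours of $\Gamma$ are nonzero in $Q(\Gamma)$ and agree up to sign.

\smallskip

Consider two ordinary edges joining $u$ and $v$. If $u,v$ are linked, these are edges of a dipole, and their exchange acts by $-1$. If not, they form a cut, and their exchange reverses one loop in the piece of $u$ and one in the piece of $v$. It then acts trivially exactly when both or neither of $u,v$ have valency $2$. So the line survives exactly when (A2) holds.
\end{proof}

\subsection{The range of minimality}

\begin{lemma}\label{lem:edges}
If $\Gamma$ is admissible, then $e(\Gamma)\le2|\Gamma|-3$, unless $f_\Gamma=H_{ij}$.
\end{lemma}

\begin{proof}
The ordinary edges form a connected graph, which we decompose into its blocks. By (A2), two parallel edges form a cut, and hence a block. All other blocks are simple. They contain no subdivision of $K_4$, since its four branch vertices would be pairwise linked. By a theorem of Dirac \cite{Dirac}, a simple graph on $r\ge2$ vertices with no such subdivision has at most $2r-3$ edges.

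\smallskip

The numbers $r-1$ sum to $|\Gamma|-1$ over all blocks. So the claim holds unless every block is a double edge. In that case the ordinary edges form a doubled tree, and the virtual edge, if present, is a loop. Some leaf then has valency $2$. By (A2) so does its neighbour, and $f_\Gamma=H_{ij}$.
\end{proof}

For $1\le k\le n-2$ we define the \emph{lollipop}
\begin{equation}\label{eq:lollipop}
\ell_k=P_1\,C_2C_3\cdots C_n\;C_kC_{k-1}\cdots C_2\,P_1 .
\end{equation}
Its graph consists of a virtual loop at $1$, a \emph{stick} of double edges through $1,\dots,k$, and a cycle through $k,\dots,n$. This graph is admissible, and $\deg\ell_k=n+k-1$. In particular, $\ell_{n-2}$ attains the bound of Lemma~\ref{lem:edges}.

\begin{proof}[Proof of Theorem~\ref{thm:minimal}(2)]
The $f_\Gamma$ generate by \eqref{eq:quotient}. They have degree at most $2n-3$, while $I$ vanishes in degrees up to $m$. This proves minimality for $m\ge2n-3$.

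\smallskip

Let $m<2n-3$. Write $\ell_{n-2}=[\mu,t]$, and let $\Gamma$ be its graph. Let $A$ consist of the half-edges belonging to the letters in odd positions of \eqref{eq:lollipop}. Then $|A|=2n-3$, so $D(\mu,A,t)\in I$. A term that is a single chain arises by permuting the letters in odd positions among themselves, and likewise those in even positions. There are two words with graph $\Gamma$, which differ by exchanging $C_{n-1}$ and $C_n$. Only one of them respects the parities.

\smallskip

Each vertex occurs at most once with each parity. So the single chains with graph $\Gamma$ are precisely the terms described in Lemma~\ref{lem:flip}. Modulo decomposables, $D(\mu,A,t)$ is therefore a linear relation among the generators in which $f_\Gamma$ has a nonzero coefficient.
\end{proof}

\section{Generators in fixed dimension}\label{sec:fixed}

We have seen that the Gram relations remove generators as soon as $m<2n-3$. In this section we determine how far they lower the degree. We state the result first, and prove the two bounds in Subsections~\ref{sec:upper} and~\ref{sec:lower}.

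\begin{theorem}\label{thm:main}
Let $n\ge3$ and $m\ge5$, and put $\bar\beta=\min\{2n-3,\ n+m-1,\ \nu(m)\}$.
\begin{enumerate}
\item[(1)] The ring $\cR^G$ is generated by the $f_\Gamma$ with $\Gamma$ admissible and $e(\Gamma)\le\min\{|\Gamma|+m-1,\ \nu(m)\}$.
\item[(2)] We have $\bar\beta-90\sqrt n\le\beta(n,m)\le\bar\beta$.
\item[(3)] If $m\ge\min\{2n-3,\ n+90\sqrt n\}$, then $\beta(n,m)=2n-3$.
\item[(4)] If $n>\nu(m)$, then $\beta(n,m)=\nu(m)$.
\end{enumerate}
In particular, $\beta(n,m)/\bar\beta\to1$ as $n\to\infty$, uniformly in $m$.
\end{theorem}

Both bounds use the same criterion. A multidegree contains an indecomposable element of $\cR^G$ exactly when that component of $S^G$ carries a nonzero linear form $\phi$ that vanishes on decomposables and on Gram relations.

\subsection{The upper bound: spanning trees}\label{sec:upper}

\begin{proposition}\label{prop:upper}
If $\Gamma$ is admissible and $e(\Gamma)\ge|\Gamma|+m$, then $f_\Gamma$ is decomposable in $\cR^G$.
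\end{proposition}

The hypothesis says that more than $m$ ordinary edges lie outside a spanning tree. We antisymmetrise over these edges, and make our choices so that only one graph contributes.

\begin{proof}
Suppose that a form $\phi$ as above exists in the multidegree of $f_\Gamma$. Its \emph{support} is the set of admissible graphs $\Gamma'$ with $\phi(f_{\Gamma'})\ne0$. These graphs share their vertices, their valencies and their virtual edge. If there is a virtual edge, subdivide it by a new vertex and call this the root. Both halves remain virtual. Otherwise Lemma~\ref{lem:edges} provides a vertex of valency $2$, which we take as the root. Now the graphs in the support are loopless, they satisfy (A1), and linked vertices are joined by at most one edge.

\medskip
\noindent\emph{Step 1: the tree.}
Grow a tree from the root as follows. Suppose that some graph in the support contains the tree built so far, and also an edge from the current vertex to an unvisited one. Then add this edge and move along it. If there is no such graph, return to the parent.

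\smallskip

The result is a spanning tree $\cT$ which is a depth-first search tree of \emph{every} graph in the support that contains it. In these graphs, each non-tree edge joins a vertex to one of its ancestors. We call its half-edge at the ancestor \emph{upper} and the other one \emph{lower}. Fix half-edges for the edges of $\cT$. Let $\cM\ne\varnothing$ be the set of perfect matchings of all half-edges that extend $\cT$ and whose graph lies in the support.

\medskip
\noindent\emph{Step 2: local structure.}
Consider a matching in $\cM$ and a vertex $w$ other than the root. Let $p_w$ be the half-edge at $w$ leading to its parent. The \emph{branches} at $w$ are the half-edges leading to children, together with the lower half-edges at $w$. The latter are called \emph{bare}.

\smallskip

For a bare branch $x$, put $O(x)=\{x\}$. For any other branch, let $O(x)$ be the set of lower half-edges in the subtree below $x$ that are matched outside this subtree. Since cuts are even, $|O(x)|$ is odd. Choose $o(x)\in O(x)$, and call $x$ \emph{thin} if $|O(x)|=1$. There are two possible configurations.
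\begin{enumerate}
\item[(U)] The vertex $w$ is unlinked, of valency $2j$. Apart from $p_w$, it has a branch $x$, thin branches $c_1,\dots,c_{j-1}$ that are not bare, and upper half-edges $h_1,\dots,h_{j-1}$. Each $h_i$ is matched to $o(c_i)$. The edges from $O(x)$ end strictly above $w$.
\item[(L)] The vertices $u,v$ are linked, and $u$ is visited first. Apart from $p_u$, the vertex $u$ has one branch $c$ and two upper half-edges $h_1,h_2$. The vertex $v$ lies below $c$. It has three branches $x_0,x_1,x_2$, and $O(c)=O(x_0)\cup O(x_1)\cup O(x_2)$. For $i=1,2$, the branch $x_i$ is thin and $h_i$ is matched to $o(x_i)$. The edges from $O(x_0)$ end strictly above $u$.
\end{enumerate}
Indeed, in case (U) the piece of $w$ is a bouquet. One of its $j$ strands contains the root, and is attached by $p_w$ and $x$. The search enters each other strand through some $c_i$ and exhausts it before returning.

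\smallskip

In case (L) there are four strands between $u$ and $v$. One contains the root, and is attached by $p_u$ and $x_0$. From $u$ the search enters a second strand through $c$, and reaches $v$ before returning. It then exhausts the last two strands from $v$, through $x_1$ and $x_2$.

\smallskip

At most one edge joins $u$ and $v$, so we may assume that $x_1$ is not bare. We note two consequences of this description. A vertex of valency $4$ has zero, one or two upper half-edges according as it is second in a linked pair, unlinked, or first in a linked pair. In the last case its only branch $c$ is not thin, and its partner is the lowest common ancestor of the vertices carrying $O(c)$.

\medskip
\noindent\emph{Step 3: the matching.}
Order the vertices other than the root so that descendants come before ancestors. We shrink $\cM$ vertex by vertex. At $w$, choose a remaining matching with as few upper half-edges at $w$ as possible. If this makes $w$ first in a linked pair, choose one with a non-tree edge between $w$ and its partner, if there is such a choice. Keep only the matchings that have the same edges with upper half-edge at $w$ as the chosen one. At the end a single matching $\mu$ remains, since the edge at the root is forced. From now on the notation of Step 2 refers to $\mu$, and $\cM$ again denotes the full set.

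\medskip
\noindent\emph{Step 4: the relation.}
We give the two half-edges of every non-tree edge of $\mu$ opposite signs. The \emph{sign of a branch} $x$ is that of $o(x)$. Sign the edge at the root arbitrarily, and work downwards by the following rules, which also define a transition system $t$.
\begin{enumerate}
\item[(U)] If $j\ge2$, give $h_{j-1}$ the sign of $x$. If $j=3$, give $h_1$ the opposite sign. Let $t$ have the pairs $(p_w,c_1),(h_1,c_2),\dots,(h_{j-1},x)$, or just $(p_w,x)$ if $j=1$.
\item[(L)] Give $h_1,h_2$ equal signs. Choose them so that $x_1,x_2$ have the sign of $x_0$ if $x_0$ is bare, and the opposite sign otherwise. Let $t$ have the pairs $(p_u,c)$, $(h_1,h_2)$, $(p_v,x_1)$, $(x_0,x_2)$.
\end{enumerate}
The signs of $x$ and $x_0$ are known when they are needed, because their edges end higher up. The system $t$ is a tour of each piece, and hence of $\mu$.

\smallskip

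Call $\mu'\in\cM$ \emph{good} if each of its non-tree edges joins opposite signs and $t$ is a tour of $\mu'$. A \emph{flip} exchanges two non-tree half-edges that have equal signs and are paired by $t$. Flips take good matchings to good matchings.

\medskip
\noindent\emph{Step 5: every good matching $\mu'$ is obtained from $\mu$ by flips.}
We use induction along the order of Step 3. Suppose that $\mu'$ and $\mu$ have the same edges with upper half-edge before $w$. Then they have the same sets $O(y)$ for all branches $y$ leading to children of $w$ or lying below $w$. By the choice of $\mu$, the matching $\mu'$ has at least as many upper half-edges at $w$ as $\mu$ has. We distinguish three cases according to the role of $w$ in $\mu$.

\smallskip

First let $w$ be unlinked. Then it is unlinked in $\mu'$ as well. This is clear for valencies $2$ and $6$. For valency $4$, two upper half-edges would require the branch $c_1$ not to be thin. So $\mu'$ matches $j-1$ half-edges at $w$ to thin branches leading to children.

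\smallskip

Suppose that $x$ is one of these branches. The signs then force $j=3$, with $o(x)$ matched to $h_1$ and $o(c_2)$ matched to $h_2$. The subtrees below $x$ and $c_2$ are now attached only by $x,h_1,c_2,h_2$, which $t$ pairs among themselves. So $t$ is split, a contradiction. Hence each $o(c_i)$ is matched to a half-edge at $w$ with the sign of $h_i$. This is $h_i$ itself or, for $i=j-1$, the bare branch $x$. A flip removes the second possibility.

\smallskip

Next let $w=v$ be second in a linked pair. We must show that $\mu'$ has no upper half-edge at $v$. It cannot have two, because $x_1$ is thin and leads to a child. If it has one, then it matches a bare branch of $\mu$ at $v$ to $o(y)$, where $y$ is a thin branch leading to a child. The signs leave only one option: $x_2$ is bare and $y=x_0$. But $t$ pairs $x_0$ with $x_2$, so $t$ would be split.

\smallskip

Finally let $w=u$ be first in a linked pair. Then $\mu'$ also has two upper half-edges at $u$. The partner of $u$ is determined by $O(c)$, so it is again $v$. Hence $\mu'$ matches $h_1,h_2$ to two thin branches at $v$. If these are $x_1,x_2$, it agrees with $\mu$ at $u$ up to a flip. If they are $x_0,x_2$, then $t$ is split. If they are $x_0,x_1$, the signs force $x_0$ to be bare. Then $\mu'$ has a non-tree edge between $u$ and $v$. By Step 3 so does $\mu$, which means that $x_2$ is bare. Flipping $x_0$ and $x_2$ returns us to the first option.

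\smallskip

None of these flips moves an edge whose upper half-edge comes before $w$. This completes the induction.

\medskip
\noindent\emph{Step 6: conclusion.}
Let $A$ be the set of positive half-edges of the ordinary non-tree edges of $\mu$. Then $|A|=e(\Gamma)-|\Gamma|+1>m$. In the case of a chain, regard the partners in $t$ of the virtual half-edges as ends. Thus $D(\mu,A,t)\in I^G$. By Theorem~\ref{thm:minimal}(1), only good matchings contribute to $\phi(D(\mu,A,t))$. By Step 5 they arise from $\mu$ by flips. These flips do not move a virtual half-edge, because all terms have the same virtual edges. By Lemma~\ref{lem:flip}, $\phi(D(\mu,A,t))$ is a positive integer multiple of $\phi([\mu,t])\ne0$. This contradicts the choice of $\phi$.
\end{proof}

\subsection{The lower bound: counting lollipops}\label{sec:lower}

Proposition~\ref{prop:upper} makes the lollipop $\ell_k$ decomposable when $k>m$. We now show that this threshold is nearly correct. The idea is that, for slightly smaller $k$, the lollipops outnumber the conditions that the Gram relations impose on them.

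\begin{proposition}\label{prop:lower}
If $2\le k\le n-2$ and $m-k+2\ge90\sqrt n$, then $\cR^G$ has an indecomposable element of degree $n+k-1$.
\end{proposition}

\begin{proof}
Let $\cL$ be the set of graphs obtained from that of $\ell_k$ by permuting the labels $2,\dots,k-1$ among themselves and the labels $k+1,\dots,n$ among themselves. They are admissible and have the same multidegree. For $\Gamma\in\cL$, let $\phi_\Gamma$ be the linear form on this component of $S^G$ that takes the coefficient of $f_\Gamma$ modulo decomposables. We look for a nonzero form $\phi=\sum_\Gamma\lambda_\Gamma\phi_\Gamma$ that vanishes on all Gram relations.

\medskip
\noindent\emph{Step 1: the equations.}
A \emph{fragment of type $(i,j)$} is a graph obtained from a member of $\cL$ by deleting $i$ double edges of the stick and $j$ edges of the cycle. For each fragment $\Delta$, fix a partial matching $\delta$ that represents its ordinary edges. For each $\Gamma\in\cL$ containing $\Delta$, fix a perfect matching $\mu_\Gamma\supseteq\delta$ that represents $\Gamma$, and define $\omega_\Gamma\in T^*$ by $\omega_\Gamma(t)=\phi_\Gamma([\mu_\Gamma,t])$.

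\smallskip

To keep track of signs, take anticommuting variables $\xi_h,\eta_h$ indexed by the half-edges. For a partial matching $\theta$, put
\[
\pi(\theta)=\prod_{\{h,h'\}\in\theta}(\xi_h\eta_{h'}+\xi_{h'}\eta_h).
\]
The factors commute. For every fragment with $q:=i+j\ge m-k+2$, we impose
\begin{equation}\label{eq:conditions}
\sum_{\Gamma\in\cL,\ \Gamma\supseteq\Delta}\lambda_\Gamma\;\omega_\Gamma\otimes\pi(\mu_\Gamma\setminus\delta)=0 .
\end{equation}

\noindent\emph{Step 2: the equations suffice.}
Consider $D=D(\mu,A,t)$ with $|A|=m+1$, and let $\mu_0$ consist of the edges of $\mu$ that do not meet $A$. Let $\kappa$ extract the coefficient of $\prod_{a\in A}\xi_a\eta_{\mu(a)}$. Then
\[
D=\sum_\theta\kappa(\pi(\theta))\,[\mu_0\cup\theta,t],
\]
where $\theta$ runs over all perfect matchings of $A\cup\mu(A)$.

\smallskip

If no member of $\cL$ contains the graph of $\mu_0$, then $\phi(D)=0$. Otherwise, doubling the single stick edges of $\mu_0$ gives a fragment $\Delta$, of type $(i,j)$ say. It is contained in the same members of $\cL$. Counting the missing edges gives $m+1\le(k-1)+i+j$, so \eqref{eq:conditions} holds for $\Delta$. After a relabelling we may assume that $\mu_0\subseteq\delta$.

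\smallskip

The matchings $\theta$ that complete $\mu_0$ to a given $\Gamma$ form one orbit under the relabellings $g$ of $A\cup\mu(A)$. This orbit contains $\mu_\Gamma\setminus\mu_0$, whose stabiliser has order $2^i$. Hence
\[
\phi(D)=2^{-i}\sum_g\ \sum_{\Gamma\supseteq\Delta}\lambda_\Gamma\,\omega_\Gamma(g^{-1}t)\;
\kappa\Big(g\big(\pi(\delta\setminus\mu_0)\,\pi(\mu_\Gamma\setminus\delta)\big)\Big).
\]
Each inner sum vanishes by \eqref{eq:conditions}.

\medskip
\noindent\emph{Step 3: counting.}
The matching $\delta$ leaves at most $4q$ half-edges unmatched, and these lie at no more than $2q$ vertices. All pieces of a lollipop are bouquets. So by \eqref{eq:product}, $\omega_\Gamma$ is a tensor product of linear forms on the spaces $T_v$, which have dimension at most two. When $\dim T_v=2$, the form is determined up to a scalar by vanishing on the pairing that turns back along a double edge. If $\delta$ matches all half-edges at $v$, this pairing does not depend on $\Gamma$.

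\smallskip

Thus the $\omega_\Gamma$ span a space of dimension at most $2^{2q}$. The $\pi(\mu_\Gamma\setminus\delta)$ span a space of dimension at most $2^{4q}$, as each unmatched half-edge contributes either $\xi_h$ or $\eta_h$. So \eqref{eq:conditions} amounts to at most $64^q$ linear equations.

\smallskip

Each member of $\cL$ has at most $n^q/(i!\,j!)$ fragments of type $(i,j)$. Each such fragment lies in at least $\frac12(i-1)!\,(j-1)!$ members, where $(-1)!:=1$. To see this, reorder the parts of the stick and of the cycle that contain neither $1$ nor $k$. Since $i!\le2^i(i-1)!$, there are at most $2|\cL|(2n)^q/(i!\,j!)^2$ fragments of this type. We have $\sum_{i+j=q}(i!\,j!)^{-2}=\binom{2q}{q}/q!^2\le(4\mathrm e^2/q^2)^q$. The total number of equations is therefore at most
\[
2|\cL|\sum_{q\ge90\sqrt n}\Big(\frac{512\,\mathrm e^2\,n}{q^2}\Big)^{q}
\;\le\;2|\cL|\sum_{q\ge90\sqrt n}2^{-q}\;<\;|\cL| .
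\]
So there is a nonzero solution $(\lambda_\Gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A chain or trace of degree greater than $\nu(m)$ contains a product of $\nu(m)$ skew-symmetric matrices as a proper part. Reducing this product shows that it is decomposable in $\cR^G$. With Theorem~\ref{thm:minimal} and Proposition~\ref{prop:upper}, this proves (1). Lemma~\ref{lem:edges} then gives $\beta(n,m)\le\bar\beta$.

\smallskip

Let $k=\min\{n-1,\nu(m)\}$, and suppose that $P_1C_2\cdots C_kP_{k+1}$ is decomposable. By Theorem~\ref{thm:presentation}, it is then a combination of shorter chains from $P_1$ to $P_{k+1}$ multiplied by traces. This identity is linear in each of $P_1,C_2,\dots,C_k,P_{k+1}$. Null vectors span $\K^m$, and the values of $C_i$ span the irreducible representation $\mathfrak{so}_m$. So the identity holds for arbitrary vectors and skew-symmetric matrices. It reduces a product of $k-1<\nu(m)$ matrices, which is impossible. Hence
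\begin{equation}\label{eq:path}
\beta(n,m)\ge\min\{n-1,\nu(m)\},
\end{equation}
and (4) follows.

\smallskip

If $n=3$ or $m<90\sqrt n$, then \eqref{eq:path} implies the lower bound in (2). Otherwise apply Proposition~\ref{prop:lower} with $k=\min\{n-2,\lfloor m+2-90\sqrt n\rfloor\}$. It gives
\[
\beta(n,m)\ge\min\{2n-3,\ n+m-90\sqrt n\}.
\]
This proves (2), and also (3) for $m\ge n+90\sqrt n$ and $n\ge4$. For $m\ge2n-3$, part (3) follows from Theorem~\ref{thm:minimal}(2), as $\ell_{n-2}$ has degree $2n-3$. For the last assertion, either (4) applies, or $\bar\beta\ge n$ and (2) applies.
\end{proof}

\section{Conclusions and outlook}\label{sec:outlook}

We have extended the description of conformal invariants in \cite{BKMP} from the field to the ring. The degree needed to generate this ring passes through three regimes as points are added. It is asymptotic to $2n$ until $n$ reaches $d$, then to $n+d$, and it becomes constant once $n$ is of order $d^2$. The following questions remain open.

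\begin{enumerate}
\item What is $\nu(m)$? By Theorem~\ref{thm:main}(4), any closed formula for $\beta(n,m)$ would answer this. For unrestricted matrices, Kuzmin conjectured that $N(r)=\binom{r+1}2$. The best upper bound we know of is $r^2-2$ for $r\ge3$, from the recent preprint \cite{Goel}.

\item Is the error term in Theorem~\ref{thm:main}(2) really of order $\sqrt n$ in the middle regime? We have not tried to optimise the constant $90$.

\item For $m<2n-3$, some subset of the generators in Theorem~\ref{thm:main}(1) is minimal, but we have not described one. The first case is that of five points in $d=3$ and $d=4$.

\item Operators of mixed symmetry require isotropic flags of greater length. The argument for \eqref{eq:quotient} still applies, while the classification in Lemma~\ref{lem:pieces} is particular to $\mathrm{SL}_2$.
\end{enumerate}

\begin{thebibliography}{99}
\small
\bibitem{BKMP} V.~Borovik, C.~de Korte, N.~Meurrens and D.~Pavlov, \emph{Constraining conformal correlators}, arXiv:2605.31491.

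\bibitem{CKK} H.-Y.~Chen, E.-J.~Kuo and H.~Kyono, \emph{Anatomy of geodesic Witten diagrams}, arXiv:1702.08818.

\bibitem{CPPR} M.~S.~Costa, J.~Penedones, D.~Poland and S.~Rychkov, \emph{Spinning conformal correlators}, JHEP 11 (2011) 071, arXiv:1107.3554.

\bibitem{Dirac} G.~A.~Dirac, \emph{In abstrakten Graphen vorhandene vollst\"andige 4-Graphen und ihre Unterteilungen}, Math. Nachr. 22 (1960), 61--85.

\bibitem{Drensky} V.~Drensky, \emph{Computing with matrix invariants}, arXiv:math/0506614.

\bibitem{MSS} Y.~El Maazouz, B.~Sturmfels and S.~Sverrisd\'ottir, \emph{Gram matrices for isotropic vectors}, arXiv:2411.08624.

\bibitem{Goel} D.~Goel, \emph{Improving Razmyslov's (1974) bound: the Nagata--Higman index is at most $n^2-2$ for $n\ge3$}, arXiv:2611.26641.

\bibitem{Grosshans} F.~D.~Grosshans, \emph{Algebraic Homogeneous Spaces and Invariant Theory}, Lecture Notes in Mathematics 1673, Springer, 1997.

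\bibitem{KSD} P.~Kravchuk and D.~Simmons-Duffin, \emph{Counting conformal correlators}, arXiv:1612.08987.

\bibitem{Kuzmin} E.~N.~Kuzmin, \emph{On the Nagata--Higman theorem} (Russian), in: Mathematical Structures, Computational Mathematics, Mathematical Modelling, Sofia, 1975, 101--107.

\bibitem{Lopatin} A.~A.~Lopatin, \emph{Minimal generating set for semi-invariants of quivers of dimension two}, arXiv:1004.3083.

\bibitem{Procesi} C.~Procesi, \emph{The invariant theory of $n\times n$ matrices}, Adv. Math. 19 (1976), 306--381.

\bibitem{Razmyslov} Yu.~P.~Razmyslov, \emph{Trace identities of full matrix algebras over a field of characteristic zero}, Math. USSR Izv. 8 (1974), 727--760.

\bibitem{Weyl} H.~Weyl, \emph{The Classical Groups: Their Invariants and Representations}, Princeton University Press, 1939.
\end{thebibliography}

\end{document}
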